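\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\texttt{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathrm{Ex}}
\allowdisplaybreaks

\title{Tight Bounds for Universal Sequencing with Release Dates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic question in robust scheduling is how well a plan can perform if it must be fixed before the behavior of the machine is known. In universal sequencing the plan is a priority order over the jobs, and its total weighted completion time is compared to that of an optimal schedule that knows all breakdowns and speed changes in advance. Epstein et al.\ (SIAM J.\ Comput., 2012) showed that without release dates the best possible ratio is $4$, or $e$ with randomization. With release dates they proved a lower bound of $\Omega(\log n/\log\log n)$ for $n$ jobs, leaving an exponential gap to the trivial upper bound of $n$.

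In this paper we close this gap. The optimal ratio with release dates is $(1+o(1))\,n/\ln n$ for deterministic orders and $(1+o(1))\,n/\ln^2 n$ for randomized ones. For equal weights, both ratios are $\Theta(\log n)$. If the processing times are within a factor $P$ of each other, then the optimal ratios are $\Theta(\log P/\log\log P)$ and $\Theta(\log P/(\log\log P)^2)$, for arbitrary weights and any number of jobs.
\end{abstract}

\section{Introduction}
This paper studies scheduling on a single unreliable machine. There are $n$ jobs, and each job $j$ has a release date $r_j$, a processing time $p_j$, and a weight $w_j$. The goal is to minimize the total weighted completion time $\sum_j w_jC_j$. The scheduler knows the jobs, but it does not know when the machine will slow down, speed up, or stop. It commits to a \emph{priority order}, and from then on the machine always works on the available job of highest priority, preempting other jobs when needed. Such an order is called \emph{universal}, because the same order is used for every behavior of the machine. Its \emph{ratio} is the worst case, over these behaviors, of its cost divided by the optimal cost in hindsight.

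This model was introduced by \citet{ELM12}, who solved it for jobs that are all available at time zero. In that case a doubling strategy gives an order of ratio $4$, a randomized version has ratio $e$, and neither constant can be improved. They also showed that release dates make the problem harder: even for equal weights, there are instances on which every order has ratio $\Omega(\log n/\log\log n)$. Their positive result for universal orders with release dates covers the special case in which weights are proportional to processing times, where the ratio is again constant.

For general instances, giving priority to heavier jobs has ratio at most $n$ (see Section~\ref{sec:prelims}). To our knowledge, neither this bound nor the logarithmic lower bound has been improved, and no sublinear upper bound was known even for equal weights. This leaves the following question:

\begin{center}
\emph{How much is lost by committing to one priority order when jobs have release dates,\\ and which features of the jobs cause this loss?}
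\end{center}

\subsection{Our Results}
We answer this question for deterministic and for randomized orders. Table~\ref{tab:results} lists the optimal ratios, where $P$ is an upper bound on $\max_jp_j/\min_jp_j$. Each entry consists of an explicit order and a matching lower bound. The lower bounds use only a machine that is either running at unit speed or broken. The upper bounds allow arbitrary speeds, and they hold simultaneously for all objectives $\sum_jw_jh(C_j)$ with $h$ nonnegative, nondecreasing, and continuous.

\begin{table}[h]
\centering
\begin{tabular}{llcc}
\toprule
Weights & Parameter & Deterministic & Randomized\\
\midrule
general & $n$ & $(1+o(1))\,n/\ln n$ & $(1+o(1))\,n/\ln^2n$\\
general & $P$ & $\Theta(\log P/\log\log P)$ & $\Theta(\log P/(\log\log P)^2)$\\
equal & $n$ & $\Theta(\log n)$ & $\Theta(\log n)$\\
equal & $P$ & $\Theta(\log\log P)$ & $\Theta(\log\log P)$\\
\bottomrule
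\end{tabular}
\caption{The optimal ratio of a universal order with release dates.}
\label{tab:results}
\end{table}

\textbf{Jobs with Equal Weights (Section~\ref{sec:equal}).}
We first give an order of ratio $O(\log n)$. Favoring short jobs has a known weakness: a sequence of shorter and shorter arrivals can leave many jobs almost finished. We repair this by demoting a few late jobs, chosen along a balanced binary tree over the job sizes. We also prove a lower bound of $\log_2(n/e)$, which improves that of \citet{ELM12} and holds for randomized orders.

\vspace{5pt}
\textbf{Jobs with General Weights (Section~\ref{sec:general}).}
Our main result is that weights raise the optimal ratio from logarithmic to almost linear, and we determine it up to a factor $1+o(1)$. In the hard instance, a sequence of jobs with decreasing sizes and slowly decreasing weights is followed by one long job, and every place for this job in the order is bad. For the upper bounds we sort the jobs by weight and cut the list into blocks. The cuts are chosen so that little weight lies below each block, while the weights inside a block are close enough for the order of Section~\ref{sec:equal} to be used there.

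\vspace{5pt}
\textbf{Jobs with Processing Times in a Bounded Range (Section~\ref{sec:range}).}
The hard instance has processing times that span an exponential range, and we show that this is necessary. We apply doubling separately to each class of jobs with similar $p_j/w_j$, with budgets that grow slightly from one class to the next. The resulting ratio is sublogarithmic in $P$ and does not depend on $n$ or on the weights.

\subsection{Related Work}
The closest work is that of \citet{ELM12}, and we use several of its ideas: comparing the unfinished weight of two schedules at each point in time, building an order from sets with geometrically increasing weight budgets, and forcing a large ratio with geometrically decreasing processing times and one long breakdown. Geometric budgets and their random shifts are standard tools in online and incremental optimization; see the survey of \citet{CK06}. Our tree order is modeled on the priority search trees of \citet{McC85}. We also use Cartesian trees \citep{Vui80} and systematic sampling \citep{Mad49}. All the facts that we need are proved below.

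When the speed function is known, \citet{MV18} give a polynomial time approximation scheme for the case without release dates, and \citet{ELM12} give a $(4+\eps)$-approximation with release dates. \citet{BP14} treat job-dependent cost functions by requiring that the unfinished jobs cover the excess load of each time interval. Our Lemma~\ref{lem:exposed} is a busy-period argument of the same kind. Comparisons of unfinished weight, and classes of jobs with similar size or density, are also central to online algorithms for weighted flow time \citep{BD07,AT18}. Those algorithms may change their priorities as they observe the progress of the jobs. This difference matters already for equal weights, where the shortest remaining processing time rule is optimal \citep{Sch68} and every fixed order loses a logarithmic factor.

Finally, solutions that must be fixed before part of the input is revealed have been studied for routing and covering problems \citep{PB89,JLNRS05}, and for parallel machines whose number or speeds are unknown \citep{SZ19,EHMNSS23,BMW26}.

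\section{Preliminaries}\label{sec:prelims}
An instance consists of jobs $J=\{1,\dots,n\}$ with $p_j>0$ and $w_j>0$, indexed so that $0\le r_1\le\dots\le r_n$. We say that job $i$ is \emph{later} than job $k$ if $i>k$. For $X\subseteq J$ we write $w(X)$ for its total weight, $p(X)$ for its total processing time, which we call its \emph{volume}, and $X_{\ge j}=\{i\in X:i\ge j\}$.

\vspace{5pt}
\textbf{Machines and Schedules.}
A machine is a locally integrable speed function $s\ge0$ with $\int_0^\infty s=\infty$. Its \emph{capacity} in a time interval is the integral of $s$ over that interval. A schedule divides this capacity among released jobs, with preemption allowed, and $C_j$ is the first time by which job $j$ has received $p_j$ units. Job $j$ is \emph{pending} at time $t$ if $r_j\le t<C_j$. It is \emph{unfinished} at time $t$ if $C_j>t$, whether or not it has been released. Let $\OPT(s)$ be the infimum of $\sum_jw_jC_j$ over all schedules on $s$.

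\vspace{5pt}
\textbf{Universal Orders.}
An order $\pi$ is a total priority order on $J$. Its schedule always processes the pending job of highest priority, and we denote the resulting completion times by $C_j^\pi(s)$. Job $i$ is \emph{below} job $k$ if it has lower priority, and $D_k$ is the set of jobs below $k$. The ratio of a deterministic or randomized order is
\[
\sup_s\ \frac{\E\big[\sum_jw_jC^\pi_j(s)\big]}{\OPT(s)}.
\]
In particular, the machine does not depend on the random choices. The \emph{optimal ratio} of a class of instances is the supremum, over the class, of the best ratio achievable on each instance.

\vspace{5pt}
\textbf{Exposed Jobs.}
Our upper bounds rely on a condition that does not mention the machine. Given an order and a set $U\subseteq J$, job $k$ is \emph{exposed by $U$} if
\begin{equation}\label{eq:exposed}
p\big((D_k)_{\ge j}\big)<p(U_{\ge j})\qquad\text{for some }j\le k.
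\end{equation}
Let $\Ex(U)$ be the set of these jobs. One should think of $U$ as the set of jobs that an optimal schedule leaves unfinished. Note that $\Ex(\emptyset)=\emptyset$, and that $k$ is not exposed if $U\subseteq D_k$.

\begin{lemma}\label{lem:exposed}
Let $\rho\ge1$. If an order satisfies $\E[w(\Ex(U))]\le\rho\,w(U)$ for every $U\subseteq J$, then its ratio is at most $\rho$. The same guarantee holds for every objective $\sum_jw_jh(C_j)$ with $h$ nonnegative, nondecreasing, and continuous.
\end{lemma}
\begin{proof}
Fix a machine, a schedule $S$, and a time $T$, and let $U$ be the set of jobs unfinished at $T$ in $S$. We show that every job $k$ that is unfinished at $T$ under the order is exposed by $U$.

If $r_k>T$, then $J_{\ge k}\subseteq U$ and \eqref{eq:exposed} holds with $j=k$. Otherwise, let $H=J\setminus D_k$. Let $t_0$ be the largest release date $t\le r_k$ such that all jobs of $H$ released strictly before $t$ are finished by time $t$. It exists, because $t=r_1$ qualifies. Some job of $H$ is pending at every time in $[t_0,T]$. Indeed, $k$ is pending on $[r_k,T]$, and if no job of $H$ were pending at a time in $[t_0,r_k)$, then the next release date of a job in $H$ would contradict the choice of $t_0$.

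Let $j\le k$ be the smallest index with $r_j\ge t_0$. The order spends the whole capacity of $[t_0,T]$ on $H_{\ge j}$ without finishing $k$, so this capacity is less than $p(H_{\ge j})$. The schedule $S$ processes all of $(J\setminus U)_{\ge j}$ within the same interval. Hence $p((J\setminus U)_{\ge j})<p((J\setminus D_k)_{\ge j})$, which is \eqref{eq:exposed}.

At every time, the expected unfinished weight of the order is therefore at most $\rho$ times that of $S$. Finally,
\[
\sum_jw_jh(C_j)=\int_0^\infty w\big(\{j:h(C_j)>y\}\big)\,dy,
\]
and each set $\{t\ge0:h(t)>y\}$ is empty, is $[0,\infty)$, or is of the form $(T,\infty)$. Integrating over $y$ proves the lemma.
\end{proof}

For example, if heavier jobs have higher priority, then no exposed job is heavier than the heaviest job of $U$. This gives the trivial bound of $n$.

\vspace{5pt}
\textbf{Scenarios.}
All our lower bounds use the release dates $r_j=(j-1)\Lambda$, where $\Lambda=p(J)$. We call $[(j-1)\Lambda,j\Lambda)$ \emph{period $j$} and set $T=n\Lambda$. A \emph{scenario} is a vector $(x_1,\dots,x_n)\in[0,\Lambda]^n$. It describes a machine that runs at unit speed for the first $x_j$ time units of period $j$, and is broken for the rest of that period.

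\begin{lemma}\label{lem:scenario}
Suppose that in some scenario there is a schedule whose only unfinished job at time $T$ is $u$. Then, in this scenario, any order of ratio $\rho$ has expected unfinished weight at most $\rho\,w_u$ at time $T$.
\end{lemma}
\begin{proof}
Let the machine be broken on $[T,M)$ and run at unit speed afterwards. If $A$ is the expected unfinished weight of the order at time $T$, then its expected cost is at least $MA$. The optimal cost is at most $T\,w(J)+(M+\Lambda)w_u$. Let $M\to\infty$.
\end{proof}

\section{Jobs with Equal Weights}\label{sec:equal}
In this section we show that the optimal ratio for equal weights is logarithmic. The order that we construct in Section~\ref{sec:tree} ignores the weights, and we use it again as a subroutine in Section~\ref{sec:general}.

\subsection{An Order Based on a Tree of Size Classes}\label{sec:tree}
The \emph{size class} of job $j$ is $c(j)=\lfloor\log_2p_j\rfloor$. Let $m$ be the number of size classes that occur, so $m\le\min\{n,\log_2P+2\}$. Suppose that we gave priority to smaller classes, and to earlier jobs within a class. Then the latest job of every class could be exposed by a single short job at the end of the sequence. To protect a job $k$ it suffices to place below it one later job, not in $U$, that is longer than all the jobs of $U$ above $k$ together. The tree lets a whole range of classes share such a job.

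\paragraph{The Tree Order.}
Take a binary tree of height $\lceil\log_2m\rceil$ in which every internal node has two children, and whose leaves are the $m$ classes, in decreasing order from left to right. We visit the nodes in preorder, with left children first, and list the jobs from the lowest priority to the highest:
\begin{itemize}
\item At an internal node $x$, we list the latest job that is not yet listed and whose class is a leaf under $x$, if there is one. We call this job $z(x)$.
\item At a leaf $c$, we list all the remaining jobs of class $c$, from the latest to the earliest.
\end{itemize}
If job $k$ is listed at node $y$, then the following two properties are immediate.
\begin{enumerate}
\item Every job whose class is larger than all the classes under $y$ belongs to $D_k$.
\item If $x$ is the parent of $y$, then $z(x)$ exists, is later than $k$, and belongs to $D_k$.
\end{enumerate}

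\begin{theorem}\label{thm:tree}
The tree order satisfies $|\Ex(U)|\le(8\lceil\log_2m\rceil+5)\,|U|$ for every $U\subseteq J$. For equal weights, its ratio is therefore $O(\min\{\log n,\log\log P\})$.
\end{theorem}
\begin{proof}
Let $U\neq\emptyset$. For each leaf $c$, define
\[
\lambda_c=2^{-c}\,p\big(\{u\in U:c(u)\le c\}\big).
\]
Summing a geometric series for each job of $U$ gives
\begin{equation}\label{eq:load}
\sum_c\lambda_c\le\sum_{u\in U}2^{1-c(u)}p_u<4|U|.
\end{equation}
Call a node \emph{busy} if some leaf $c$ under it has $\lambda_c\ge1$. The class of any job in $U$ is a busy leaf. By \eqref{eq:load}, at most $4|U|\lceil\log_2m\rceil$ internal nodes are busy.

We first show that a job $k$ is not exposed if it is listed at a child of a node $x$ that is not busy. Let $z=z(x)$, and let $U'$ be the set of jobs in $U$ whose class is larger than all the classes under $x$. No class under $x$ contains a job of $U$, so $U\setminus U'=\{u\in U:c(u)\le c(z)\}$. Since $\lambda_{c(z)}<1$, we get $p(U\setminus U')<2^{c(z)}\le p_z$. By the two properties, $U'\cup\{z\}\subseteq D_k$ and $z>k$, and clearly $z\notin U'$. For every $j\le k$ it follows that
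\[
p\big((D_k)_{\ge j}\big)\ge p(U'_{\ge j})+p_z\ge p(U_{\ge j}).
\]

Thus exposed jobs are listed only at the root and at children of busy nodes. There are at most $1+8|U|\lceil\log_2m\rceil$ such nodes, and at most one job is listed at each internal node. Consider a job $k$ listed at a leaf $c$, after $t$ other jobs were listed at this leaf. The set $D_k$ contains these $t$ later jobs, as well as all the jobs of larger classes. For every $j\le k$,
\[
p\big((D_k)_{\ge j}\big)-p(U_{\ge j})\ge t\,2^c-\lambda_c2^c.
\]
Hence $k$ is exposed only if $t<\lambda_c$, and at most $\lambda_c+1$ exposed jobs are listed at this leaf. Together with \eqref{eq:load}, this gives $|\Ex(U)|\le1+8|U|\lceil\log_2m\rceil+4|U|$. The bound on the ratio follows from Lemma~\ref{lem:exposed}.
\end{proof}

\subsection{A Matching Lower Bound}
Like \citet{ELM12}, we release jobs with geometrically decreasing processing times. Instead of looking for a long monotone subsequence of the order, we show that a single scenario leaves a whole path of its Cartesian tree unfinished.

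\begin{theorem}\label{thm:equalLB}
For every $n$ there is an instance with $n$ jobs of unit weight and $P=2^{n-1}$ on which every deterministic or randomized order has ratio at least $\log_2(n/e)$.
\end{theorem}
\begin{proof}
Let $p_j=n\,2^{n-j}$. For each job $u$, consider the scenario
\[
x_j=p_j-1\ \text{ for }j<u,\qquad x_u=u-1,\qquad x_j=p_j\ \text{ for }j>u.
\]
A schedule can process job $j$ in period $j$ for each $j\ne u$, and use period $u$ to finish the first $u-1$ jobs. This leaves only $u$ unfinished at time $T$.

Fix an order. Its Cartesian tree has the job of lowest priority at the root, and the two subtrees are built recursively from the earlier jobs and from the later jobs. An ancestor $k$ of $u$ thus has the lowest priority among the jobs whose indices lie between $k$ and $u$, inclusive. We claim that in the scenario for $u$, job $u$ and all its ancestors are unfinished at time $T$.

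The capacity of $[r_u,T]$ is $u-1+\sum_{j>u}p_j=u-1+p_u-n<p_u$. So $u$ is pending throughout this interval, and no proper ancestor of $u$ is processed in it. This proves the claim for $u$ and for the ancestors $k>u$. Now suppose that an ancestor $k<u$ is finished, and let $i$ be the last period in which it is processed, so $k\le i<u$. The jobs $k+1,\dots,i$ are released by the start of period $i$ and are above $k$, so they are finished before $k$ is. Then periods $k,\dots,i$ have capacity at least $p_k+\dots+p_i$, which contradicts the definition of the scenario.

In any binary tree, the $i$-th closest node to the root has at least $\log_2(i+1)$ ancestors, counting itself. The average number of ancestors is therefore at least $\frac1n\log_2(n!)\ge\log_2(n/e)$. For a randomized order, some fixed $u$ has at least this many ancestors in expectation, and we apply Lemma~\ref{lem:scenario} to its scenario.
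\end{proof}

Theorem~\ref{thm:tree} and Theorem~\ref{thm:equalLB}, with $n=\lfloor\log_2P\rfloor+1$ for the bound in terms of $P$, give the last two rows of Table~\ref{tab:results}.

\section{Jobs with General Weights}\label{sec:general}
We now allow arbitrary weights. We begin with one instance that gives both lower bounds (Section~\ref{sec:LB}). We then match the deterministic bound (Section~\ref{sec:det}), and refine that construction to match the randomized bound (Section~\ref{sec:rand}).

\subsection{An Almost Linear Lower Bound}\label{sec:LB}

\paragraph{The Instance.}
Let $N=n-1$ and $\eps=(\ln n)/N$. The jobs are given by
\[
p_v=2^{N-v},\quad w_v=\eps(1+\eps)^{N-v}\quad\text{for }1\le v\le N,\qquad\text{and}\qquad p_n=2^N,\quad w_n=1.
\]
For $0\le v\le N$, let $A_v=(1+\eps)^{N-v}$. This is the total weight of the jobs later than $v$, and $w_v=\eps A_v$ for $v\ge1$. Since $\ln(1+\eps)\ge\eps-\eps^2/2$, the total weight satisfies $A_0\ge(1-o(1))\,n$.

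If job $n$ is above most of the other jobs, then it can block all of them. If it is below some job $v$, then $v$ can block job $n$ together with all the later jobs that are below job $n$. The weights make both options expensive.

\begin{theorem}\label{thm:LB}
For all sufficiently large $n$, every deterministic order for this instance has ratio at least $(n-1)/\ln n$, and every randomized order has ratio at least $(1-o(1))\,n/\ln^2n$.
\end{theorem}
\begin{proof}
We use the following $N+1$ scenarios.
\begin{itemize}
\item In scenario $0$, we set $x_j=0$ for $j<n$ and $x_n=2^N-1$. A schedule can finish all the jobs other than $n$. Since $x_n<p_n$, an order leaves job $n$ and every job below it unfinished.
\item In scenario $v\in\{1,\dots,N\}$, we set $x_j=p_j$ for $j<v$, $x_j=0$ for $v\le j<n$, and $x_n=\sum_{i>v}p_i=p_n+p_v-1$. A schedule can finish all the jobs other than $v$. Since $x_n<p_n+p_v$, an order in which $v$ is above $n$ leaves job $n$ unfinished, along with every job later than $v$ that is below $n$.
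\end{itemize}
Let $\rho$ be the ratio of the order.

\paragraph{Deterministic orders.}
If no job is above $n$, then scenario $0$ and Lemma~\ref{lem:scenario} give $\rho\ge A_0$. Otherwise, let $v$ be the latest job above $n$. In scenario $v$ all the jobs later than $v$ are unfinished, so $\rho\ge A_v/w_v=1/\eps$. For large $n$ we have $A_0\ge1/\eps=(n-1)/\ln n$.

\paragraph{Randomized orders.}
Let $q_v$ be the probability that $v$ is above $n$, and define
\[
y_v=\frac1{A_v}\sum_{v<i\le N}w_iq_i\qquad\text{for }0\le v\le N.
\]
With probability at least $q_v-q_i$, job $v$ is above $n$ and job $i$ is below $n$. Applying Lemma~\ref{lem:scenario} to scenario $v\ge1$, we get
\[
\rho\,\eps A_v\ \ge\ q_vw_n+\sum_{v<i\le N}w_i(q_v-q_i)\ =\ A_v(q_v-y_v).
\]
Thus $q_v-y_v\le\rho\eps$, and
\[
y_{v-1}=\frac{y_v+\eps q_v}{1+\eps}=y_v+\frac{\eps\,(q_v-y_v)}{1+\eps}\le y_v+\rho\eps^2.
\]
Since $y_N=0$, we obtain $y_0\le\rho N\eps^2$. Scenario $0$ gives $\rho\ge w_n+\sum_{i\le N}w_i(1-q_i)=A_0(1-y_0)$. Combining the two inequalities,
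\[
1\le\rho\Big(\frac1{A_0}+N\eps^2\Big)\le\rho\,(1+o(1))\,\frac{\ln^2n}{n}.\qedhere
\]
\end{proof}

\subsection{A Deterministic Order}\label{sec:det}
Sort the jobs by weight, breaking ties arbitrarily. Let $a_1\le\dots\le a_n$ be the sorted weights, and let $S_i=a_1+\dots+a_i$, with $S_0=0$. Both of our orders cut this list into \emph{blocks} of consecutive positions. Jobs in a heavier block are above jobs in a lighter block, and each block is ordered internally by its own tree order. We call this a \emph{block order}. The \emph{spread} of the block with positions $s,\dots,t$ is $a_t/a_s$. Let $\kappa=8\lceil\log_2n\rceil+5$.

\begin{lemma}\label{lem:blocks}
Consider a block order in which every block has spread at most $\Gamma$. Let $U\ne\emptyset$, and let $s$ be the first position of the heaviest block that meets $U$. Then
\[
w(\Ex(U))\le S_{s-1}+\kappa\,\Gamma\,w(U).
\]
\end{lemma}
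\begin{proof}
Let $B$ be this block. A job $k$ in a heavier block has $U\subseteq D_k$, so it is not exposed. The lighter blocks have total weight $S_{s-1}$. If $k\in B$, then $U\setminus B\subseteq D_k\setminus B$, so \eqref{eq:exposed} implies $p((D_k\cap B)_{\ge j})<p((U\cap B)_{\ge j})$. Thus every exposed job of $B$ is exposed by $U\cap B$ in the instance that consists of $B$ alone. By Theorem~\ref{thm:tree} there are at most $\kappa\,|U\cap B|$ such jobs, and their total weight is at most $\kappa\,\Gamma\,w(U\cap B)$.
\end{proof}

\paragraph{The Cuts.}
Given a parameter $R\ge1$, we cut between positions $i$ and $i+1$ if and only if $S_i\le R\,a_{i+1}$.

\begin{theorem}\label{thm:det}
This block order has ratio at most $R+\kappa\,e^{n/R}$. For large $n$ and $R=\lceil n/(\ln n-3\ln\ln n)\rceil$, this is $(1+o(1))\,n/\ln n$.
\end{theorem}
\begin{proof}
Consider a block with positions $s,\dots,t$. We have $S_{s-1}\le R\,a_s$, and so $S_s\le(R+1)a_s$. For $s\le i<t$ there is no cut after position $i$, so $a_{i+1}<S_i/R$ and $S_{i+1}\le(1+1/R)S_i$. If $t>s$, it follows that
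\[
a_t\le\frac{S_{t-1}}R\le\Big(1+\frac1R\Big)^{t-1-s}\,\frac{R+1}{R}\,a_s\le e^{n/R}a_s.
\]
Every block therefore has spread at most $e^{n/R}$. If the block meets $U$, then $S_{s-1}\le R\,a_s\le R\,w(U)$. Lemmas~\ref{lem:blocks} and~\ref{lem:exposed} give the bound. For the stated $R$, we have $\kappa\,e^{n/R}\le\kappa\,n/\ln^3n=O(n/\ln^2n)$.
\end{proof}

\subsection{A Randomized Order}\label{sec:rand}
A cut after position $i$ can expose weight $S_i$. We choose the probabilities of the cuts so that these losses telescope, and we correlate the cuts so that the spread is small in every outcome.

\paragraph{The Random Cuts.}
Given $R\ge1$, let
\[
\mu_i=\frac{R\,(a_{i+1}-a_i)}{S_i}\quad\text{for }1\le i<n,\qquad M_i=\sum_{h<i}\mu_h\quad\text{for }1\le i\le n.
\]
Draw $\theta$ uniformly from $[0,1)$, and cut between positions $i$ and $i+1$ if and only if $\lfloor M_i+\theta\rfloor\ne\lfloor M_{i+1}+\theta\rfloor$. This cut has probability at most $\mu_i$.

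\begin{lemma}\label{lem:spread}
Let $\alpha=\sqrt{1+n/R}$. For every $\theta$, every block has spread at most $\alpha^2e^\alpha$.
\end{lemma}
\begin{proof}
Consider a block with positions $s,\dots,t$, where $t>s$. Since $M_t-M_s<1$,
\begin{equation}\label{eq:block}
\sum_{i=s}^{t-1}\frac{a_{i+1}-a_i}{S_i}<\frac1R.
\end{equation}
For $s\le i\le t$, let $\hat S_i=n\,a_s+\sum_{s<h\le i}a_h$. As $\hat S_i\ge S_i$ and the numerators are nonnegative, \eqref{eq:block} remains true with $\hat S_i$ in place of $S_i$. For $s<i\le t$, let $g_i=a_i/\hat S_{i-1}$. Then $\hat S_i=(1+g_i)\hat S_{i-1}$ and $a_i/\hat S_i=g_i/(1+g_i)$, while $a_s/\hat S_s=1/n$. Hence
\[
\frac1R>\sum_{i=s}^{t-1}\Big(g_{i+1}-\frac{a_i}{\hat S_i}\Big)=g_t-\frac1n+\sum_{s<i<t}\frac{g_i^2}{1+g_i}.
\]
So both $g_t$ and the last sum are at most $1/R+1/n=\alpha^2/n$. For $g\ge0$ we have $\ln(1+g)\le g/\sqrt{1+g}$, which is the inequality $y\le2\sinh(y/2)$ at $y=\ln(1+g)$. By the Cauchy--Schwarz inequality, $\sum_{s<i<t}\ln(1+g_i)\le\sqrt{n\cdot\alpha^2/n}=\alpha$. Therefore
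\[
a_t=g_t\,\hat S_{t-1}=g_t\,n\,a_s\prod_{s<i<t}(1+g_i)\le\alpha^2e^\alpha a_s.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:rand}
This randomized block order has ratio at most $R+\kappa\,\alpha^2e^\alpha$. For large $n$ and $R=\lceil n/(\ln n-6\ln\ln n)^2\rceil$, this is $(1+o(1))\,n/\ln^2n$.
\end{theorem}
\begin{proof}
Fix $U\neq\emptyset$, and let $v$ be the largest position of a job of $U$ in the sorted list. Let $s$ be the first position of the block that contains $v$. Either $s=1$, or there is a cut after position $s-1<v$. Thus
\[
\E[S_{s-1}]\le\sum_{i<v}\mu_iS_i=R\,(a_v-a_1)\le R\,w(U).
\]
Lemmas~\ref{lem:spread}, \ref{lem:blocks}, and~\ref{lem:exposed} give the bound. For the stated $R$ we have $\alpha\le1+\ln n-6\ln\ln n$, and so $\kappa\,\alpha^2e^\alpha=O(n/\ln^3n)$.
\end{proof}

Theorems~\ref{thm:LB}, \ref{thm:det}, and~\ref{thm:rand} give the first row of Table~\ref{tab:results}.

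\section{Jobs with Processing Times in a Bounded Range}\label{sec:range}
We finally consider instances with $p_{\max}/p_{\min}\le P$, where $p_{\max}$ and $p_{\min}$ are the largest and smallest processing times. The instance of Section~\ref{sec:LB} has $p_{\max}/p_{\min}=2^{n-1}$. Taking $n=\lfloor\log_2P\rfloor+1$ in Theorem~\ref{thm:LB} gives lower bounds of $\Omega(\log P/\log\log P)$ for deterministic orders and $\Omega(\log P/(\log\log P)^2)$ for randomized orders. In this section we match both of them with one construction.

\subsection{An Order Based on Tilted Budgets}
Let $L=\log_2P$. By increasing $P$ if necessary, we assume that $L\ge256$. We set
\[
\Delta=L^{1/8},\qquad\eps=\frac{\log_2L}{8L},\qquad\gamma=\frac{\eps}{1+\eps},\qquad\ell=\lceil\sqrt L\,\rceil.
\]
These values satisfy $\Delta\ge2$, $\gamma\le1/2$, $P^\gamma\le P^\eps=\Delta$, $\Delta^\gamma\le2$, and $2^{\eps\ell}\le2$. The construction also uses a shift $\theta\in[0,1)$, which is $0$ for the deterministic order and uniformly random for the randomized one.

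\paragraph{Classes and Budgets.}
In this section, the \emph{class} of job $j$ is the integer $\sigma=\lfloor\log_2(p_j/w_j)\rfloor$, so that $2^\sigma w_j\le p_j<2^{\sigma+1}w_j$. For $b,\sigma\in\Z$, define
\[
\xi_b=\Delta^{b+\theta},\qquad\beta(b,\sigma)=\xi_b\,2^{\eps\sigma},\qquad Y(b,\sigma)=2^\sigma\beta(b,\sigma).
\]
Here $\beta(b,\sigma)$ is a weight budget, and $Y(b,\sigma)$ is roughly the volume that this budget buys in class $\sigma$. The factor $2^{\eps\sigma}$ makes the budgets of all the classes below a given one summable. Since $(1+\eps)\gamma=\eps$,
\begin{equation}\label{eq:tilt}
\beta(b,\sigma)=\xi_b^{1-\gamma}\,Y(b,\sigma)^\gamma\le2\,\xi_b^{1-\gamma}\,Y(b-1,\sigma)^\gamma.
\end{equation}
A job of class $\sigma$ is \emph{eligible at $b$} if its weight is at most $\beta(b,\sigma)$. We form the set $K(b,\sigma)$ by taking these jobs from the latest to the earliest, until their total weight is at least $4\beta(b,\sigma)$ or none remain. Thus $w(K(b,\sigma))\le5\beta(b,\sigma)$.

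\begin{lemma}\label{lem:cover}
Let $X$ be a set of jobs of class $\sigma$ with $w(X)\le\beta(b,\sigma)$, and let $K=K(b,\sigma)$.
\begin{enumerate}
\item If a job $k\notin K$ of class $\sigma$ is eligible at $b$, then $p(K_{\ge j})\ge p(X_{\ge j})+2Y(b,\sigma)$ for all $j\le k$.
\item For all $j$, we have $p(K_{\ge j})\ge p(X_{\ge j})$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first statement, the selection stopped before it reached $k$. So $K$ consists of jobs later than $k$ and has volume at least $4Y(b,\sigma)$, whereas $p(X)\le2Y(b,\sigma)$. The second statement is clear if $X_{\ge j}\subseteq K$. Otherwise, apply the first statement to a job $k\in X_{\ge j}\setminus K$, which is eligible at $b$.
\end{proof}

\paragraph{The Tilted Order.}
The \emph{level} of a job of class $\sigma$ is the least $b$ such that it belongs to $K(b,\sigma)$. This is well defined, since the job is taken for all large $b$ and is not eligible for very small $b$. A job of level $b$ is \emph{fresh} if it is not eligible at $b-1$. We partition the classes into \emph{groups} $\{i\ell,\dots,i\ell+\ell-1\}$, for $i\in\Z$. For each level and each group that has fresh jobs of this level, the latest of these jobs is a \emph{guard}.

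Jobs of a lower level are below jobs of a higher level. Within a level, the guards are below all the other jobs, and among the other jobs those of a larger class are below those of a smaller class. The remaining ties are broken arbitrarily.

\subsection{Bounding the Exposed Weight}
Fix a set $U$. For each class $\tau$, let $U_\tau$ be the set of jobs of $U$ in this class, and let $W_\tau=w(U_\tau)$ and $V_\tau=p(U_\tau)$. If $U_\tau\neq\emptyset$, let $b(\tau)$ be the least $b$ with $W_\tau\le\beta(b,\tau)$; otherwise let $b(\tau)=-\infty$. Define
\[
H_b=\sum_{\tau:\ b(\tau)>b}V_\tau,\qquad Q_b(\sigma)=\sum_{\tau\le\sigma:\ b(\tau)=b}V_\tau.
\]
A class $\sigma\in\Z$ is \emph{busy at $b$} if $Y(b-1,\sigma)<H_b+Q_b(\sigma)$. Every class with $b(\sigma)\ge b$ is busy at $b$, since then $V_\sigma\ge2^\sigma W_\sigma>Y(b-1,\sigma)$ and $V_\sigma$ is a term of $H_b$ or of $Q_b(\sigma)$.

\begin{lemma}\label{lem:guards}
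Let $k$ be an exposed job of level $b$. Then $b(\tau)\ge b$ for some class $\tau$. Moreover, either $k$ is a guard, or the group of its class contains a class that is busy at $b$.
\end{lemma}
\begin{proof}
The set $D_k$ contains $K(b-1,\tau)$ for every $\tau$. If $b(\tau)<b$ for all $\tau$, then the second part of Lemma~\ref{lem:cover}, summed over the classes, shows that $k$ is not exposed. This proves the first claim.

Now suppose that $k$ has class $\sigma$, that it is not a guard, and that no class in the group of $\sigma$ is busy at $b$. Then every class $\sigma'$ in this group has $b(\sigma')<b$, and so $Q_b$ is constant on the group. As $k$ is not a guard, $D_k$ also contains $K(b,\tau)$ for every $\tau>\sigma$.

Fix $j\le k$. Using the second part of Lemma~\ref{lem:cover}, we cover the volume of $(U_\tau)_{\ge j}$ by $K(b-1,\tau)_{\ge j}$ if $b(\tau)<b$, and by $K(b,\tau)_{\ge j}$ if $b(\tau)=b$ and $\tau>\sigma$. These are disjoint subsets of $(D_k)_{\ge j}$. The remaining classes of $U$ have volume at most $H_b+Q_b(\sigma)$, so it suffices to find this much additional volume in $(D_k)_{\ge j}$.
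\begin{itemize}
\item If $k$ is not fresh, then it is eligible at $b-1$ but is not in $K(b-1,\sigma)$. By the first part of Lemma~\ref{lem:cover}, the set $K(b-1,\sigma)_{\ge j}$ covers $(U_\sigma)_{\ge j}$ with a surplus of at least $2Y(b-1,\sigma)\ge H_b+Q_b(\sigma)$.
\item If $k$ is fresh, let $z$ be the guard of its level and group, and let $\sigma'$ be the class of $z$. Then $z\in(D_k)_{\ge j}$. The only set that we used in class $\sigma'$ is $K(b-1,\sigma')$, which does not contain $z$. Since $z$ is fresh,
\[
p_z\ge2^{\sigma'}w_z>Y(b-1,\sigma')\ge H_b+Q_b(\sigma')=H_b+Q_b(\sigma).
\]
\end{itemize}
In both cases $p((D_k)_{\ge j})\ge p(U_{\ge j})$ for every $j\le k$, which contradicts the assumption that $k$ is exposed.
\end{proof}

\begin{theorem}\label{thm:range}
The tilted order has ratio $O(\log P/\log\log P)$ for $\theta=0$, and ratio $O(\log P/(\log\log P)^2)$ for a uniformly random $\theta$.
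\end{theorem}
\begin{proof}
All sums over $\tau$ below range over the classes with $U_\tau\ne\emptyset$. Let $X_\tau=2^{-\eps\tau}W_\tau$, so that $b<b(\tau)$ if and only if $\xi_b<X_\tau$. Since $\eps(1-\gamma)=\gamma$,
\begin{equation}\label{eq:mean}
V_\tau^\gamma X_\tau^{1-\gamma}\le(2^{\tau+1}W_\tau)^\gamma(2^{-\eps\tau}W_\tau)^{1-\gamma}\le2W_\tau.
\end{equation}
For every $X>0$ and every $\theta$, a geometric series gives
\begin{equation}\label{eq:geo}
\sum_{b:\ \xi_b<X}\xi_b^{1-\gamma}\le\frac{X^{1-\gamma}}{1-\Delta^{-1/2}}\le4X^{1-\gamma},
\end{equation}
and for a uniformly random $\theta$,
\begin{equation}\label{eq:geoRand}
\E\Big[\sum_{b:\ \xi_b<X}\xi_b^{1-\gamma}\Big]=\int_{-\infty}^{\log_\Delta X}\Delta^{(1-\gamma)y}\,dy\le\frac{2X^{1-\gamma}}{\ln\Delta}.
\end{equation}
A class $\sigma$ that is busy at $b$ satisfies $Y(b-1,\sigma)<2H_b$ or $Y(b-1,\sigma)<2Q_b(\sigma)$. By Lemma~\ref{lem:guards}, it suffices to bound the weight of the level-$b$ jobs in groups that contain a class of either kind, summed over $b$, and the weight of the exposed guards. Recall that the jobs of level $b$ and class $\sigma$ weigh at most $5\beta(b,\sigma)$ in total.

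\paragraph{Classes with $Y(b-1,\sigma)<2H_b$.}
Such classes exist only if $H_b>0$, and in that case they are the integers $\sigma\le s$ for some $s$. Their groups contain only classes smaller than $s+\ell$. Using $1-2^{-\eps}\ge\eps/2$, then \eqref{eq:tilt}, and then the subadditivity of $x\mapsto x^\gamma$, the level-$b$ jobs in these groups weigh at most
\[
\frac{5\cdot2^{\eps\ell}\beta(b,s)}{1-2^{-\eps}}\le\frac{20}\eps\,\beta(b,s)\le\frac{80}\eps\,\xi_b^{1-\gamma}H_b^\gamma\le\frac{80}\eps\,\xi_b^{1-\gamma}\sum_{\tau:\ \xi_b<X_\tau}V_\tau^\gamma.
\]
We sum over $b$ and exchange the two sums. By \eqref{eq:mean} and \eqref{eq:geo}, the total is at most $640\,w(U)/\eps$ for every $\theta$. By \eqref{eq:mean} and \eqref{eq:geoRand}, its expectation for a random $\theta$ is at most $320\,w(U)/(\eps\ln\Delta)$.

\paragraph{Classes with $Y(b-1,\sigma)<2Q_b(\sigma)$.}
For such a class,
\[
\beta(b,\sigma)=\Delta\,2^{-\sigma}Y(b-1,\sigma)\le4\Delta\sum_{\tau\le\sigma:\ b(\tau)=b}2^{\tau-\sigma}W_\tau.
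\]
The sum of $\beta(b,\sigma)$ over all such pairs $(b,\sigma)$ is therefore at most $8\Delta\,w(U)$. The level-$b$ jobs in the group of $\sigma$ weigh at most $5\ell\,2^{\eps\ell}\beta(b,\sigma)\le10\ell\,\beta(b,\sigma)$. These groups thus contribute at most $80\,\ell\Delta\,w(U)$ in total.

\paragraph{Guards.}
A fresh job $z$ of level $b$ and class $\sigma$ satisfies $Y(b-1,\sigma)<p_z<2\Delta\,Y(b-1,\sigma)$. Hence
\[
\frac{p_{\min}}{2\Delta}<Y(b-1,\sigma)<p_{\max}.
\]
The value $Y(b-1,\sigma)$ at least doubles when $\sigma$ increases by one. So the classes with fresh jobs of level $b$ lie in an interval of at most $\log_2(2\Delta P)+1\le2L$ integers, and level $b$ has at most $2L/\ell+2\le3\ell$ guards. For any class $\tau$ with $U_\tau\ne\emptyset$ we have $p_{\max}\le PV_\tau$. By \eqref{eq:tilt}, each of these guards has weight at most
\[
2\,\xi_b^{1-\gamma}p_{\max}^\gamma\le2\Delta\,\xi_b^{1-\gamma}V_\tau^\gamma.
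\]
By Lemma~\ref{lem:guards}, a guard of level $b$ is exposed only if $b\le b(\tau)$ for some $\tau$, that is, only if $\xi_b<\Delta X_\tau$ for some $\tau$. By \eqref{eq:geo} and \eqref{eq:mean}, the exposed guards weigh at most
\[
\sum_\tau\ \sum_{b:\ \xi_b<\Delta X_\tau}6\,\ell\Delta\,\xi_b^{1-\gamma}V_\tau^\gamma\le48\,\ell\Delta^2\,w(U).
\]

The last two contributions are $O(L^{3/4})\,w(U)$ for every $\theta$. Since $1/\eps=O(L/\log L)$ and $1/(\eps\ln\Delta)=O(L/\log^2L)$, the theorem follows from Lemma~\ref{lem:exposed}.
\end{proof}

This gives the second row of Table~\ref{tab:results}.

\section{Conclusion and Future Directions}
We determined the optimal ratio of universal sequencing with release dates, up to lower-order terms as a function of the number of jobs, and up to constant factors as a function of the range of the processing times. In the worst case, the best order improves on the trivial ratio $n$ by only a factor of about $\ln n$, or $\ln^2n$ with randomization. This worst case needs both unequal weights and an exponential range of processing times. If the weights are equal, or if the range is polynomial in $n$, then the ratio is at most logarithmic in $n$.

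One remaining question concerns the range of the weights. If all weights are within a factor $\Gamma$ of each other, then Lemma~\ref{lem:blocks} with a single block gives a ratio of $O(\Gamma\log n)$. We do not know whether this can be improved to $O(\Gamma+\log n)$. It would also be interesting to find the leading constant for equal weights, which our bounds place between $1$ and $8$ times $\log_2n$.

Another direction is weighted flow time, $\sum_jw_j(C_j-r_j)$. Our upper bounds protect a job by placing later jobs below it. This is valid for completion times because a job that is not yet released counts as unfinished in every schedule. For flow time such a job cannot be charged to the optimum, so a different way of protecting jobs would be needed.

\end{document}
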